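\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}_2}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\Hs}{\ensuremath{(\mathbf{H}_1)}}
\newcommand{\Hf}{\ensuremath{(\mathbf{H}_2)}}
\newcommand{\Ak}{\ensuremath{(\mathbf{A}_k)}}

\begin{document}

\title[A short proof of the averaging principle]
{A short proof of the strong averaging principle for slow-fast SDEs with time dependent random coefficients}
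\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu, R\"ockner, Sun and Xie on strong averaging for slow-fast stochastic differential equations with time dependent, random, locally Lipschitz coefficients. The time interval is not partitioned and no Poisson equation is solved. One coupling shows that the fluctuation of the slow drift has a small conditional mean given a slightly earlier past, and this suffices for the energy inequality of the error. We obtain the full range of moments of the original theorem, and need only local monotonicity of the slow equation in the slow variable.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the behaviour, as $\ep\to0$, of the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\ep_t&=b(t,X^\ep_t,Y^\ep_t)\,dt+\sigma(t,X^\ep_t)\,dW^1_t, & X^\ep_0&=x_0\in\RR^n,\\
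dY^\ep_t&=\frac1\ep f(t,X^\ep_t,Y^\ep_t)\,dt+\frac1{\sqrt\ep}\,g(t,X^\ep_t,Y^\ep_t)\,dW^2_t, & Y^\ep_0&=y_0\in\RR^m,
\end{aligned}\right.
\end{equation}
on a fixed interval $[0,T]$. The Brownian motions $W^1$ and $W^2$ are independent, of dimensions $d_1$ and $d_2$, and $(\FF_t)$ is the augmented filtration they generate on $(\Omega,\FF,\PP)$. The coefficients $b,\sigma,f,g$ take values in $\RR^n$, $\RR^{n\times d_1}$, $\RR^m$, $\RR^{m\times d_2}$ and are continuous in $(x,y)$. The fast coefficients $f,g$ are deterministic, while $b,\sigma$ may depend on $\omega$ in a progressively measurable way.

The strong averaging principle asserts that $X^\ep$ converges in $L^p(\Omega;C([0,T];\RR^n))$ to the solution of the averaged equation
\begin{equation}\label{avg}
d\bar X_t=\bar b(t,\bar X_t)\,dt+\sigma(t,\bar X_t)\,dW^1_t,\qquad \bar X_0=x_0.
\end{equation}
Its drift is $\bar b(t,x)=\int b(t,x,y)\,\mu^{t,x}(dy)$, where $\mu^{t,x}$ is the invariant law of the frozen equation
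\begin{equation}\label{frozen}
dY_s=f(t,x,Y_s)\,ds+g(t,x,Y_s)\,d\tilde W_s,\qquad s\geq0,
\end{equation}
in which $(t,x)$ is a parameter and $\tilde W$ is a $d_2$-dimensional Brownian motion.

Averaging for It\^o equations goes back to Khasminskii \cite{K}. Liu, R\"ockner, Sun and Xie \cite[Theorem 2.3]{LRSX} proved it for \eqref{sys} with locally Lipschitz drifts of polynomial growth. They follow Khasminskii's scheme: partition $[0,T]$, construct an auxiliary slow-fast pair block by block, and bound the mean square of the integrated fluctuation on each block by a two-time correlation estimate. Time discretization remains the usual tool for non-smooth coefficients; see, e.g., \cite{BF,HHLY,LRSX2}. The other common route is the Poisson equation \cite{CLR,RX}. It gives rates of convergence, but relies on smoothness or ellipticity that is not assumed here.

The aim of this paper is a simpler proof of the theorem of \cite{LRSX}. Consider the fluctuation $h_s=b(s,X^\ep_s,Y^\ep_s)-\bar b(s,X^\ep_s)$. In It\^o's formula for $|X^\ep-\bar X|^2$, suitably stopped and weighted, it appears only through
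\[
\int_0^T\EE\langle\zeta_s,h_s\rangle\,ds,
\]
where $\zeta$ is bounded, adapted and slowly varying. We may replace $\zeta_s$ by $\zeta_{s-\sqrt\ep}$. It is then enough to show that $\EE[h_s\,|\,\FF_{s-\sqrt\ep}]\to0$ for each \emph{single} time $s$, and one coupling with the frozen equation does this. Thus the partition, the auxiliary slow process and the correlation estimate all disappear. Uniformity in time comes from stopping when the error first reaches a given level, and all moment bounds for the slow component come from one supermartingale. As a by-product, the Lipschitz condition on $b$ in $x$, which \cite{LRSX} imposes for the sake of the discretization, can be made one-sided.

Several ingredients are borrowed. Freezing the slow variable over a time that is short, but long compared with $\ep$, is Khasminskii's idea. Testing the fluctuation against the error is familiar from the variational approach to slow-fast SPDEs \cite{LRSX2}, where it is combined with discretization. Conditioning on an earlier $\sigma$-field is a classical device for mixing processes \cite{Ku,M}. Conditional estimates on the fast motion are also central to \cite{HL}, with stochastic sewing, and to \cite{SWY}, along a mesh. Our supermartingale is a perturbed Lyapunov function in the spirit of \cite{Ku}, and we extract moments from it as in stochastic Gronwall lemmas \cite{S}. Lemmas \ref{L:fast}--\ref{L:avg} are standard consequences of dissipativity and have counterparts in \cite{LRSX}; we prove them in full. Beyond basic probability and stochastic calculus, we quote only Krylov's existence theorem (Theorem \ref{T:Krylov}) and the completeness of the Wasserstein space.

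Section 2 contains the hypotheses and statements, Section 3 the proof, and Section 4 an example with a non-Lipschitz drift. The routine verification of well-posedness is in the Appendix.

Constants $C$ may depend on $T,p,x_0,y_0$ and the data in the hypotheses. Constants $C_R$ may also depend on a radius $R$. Neither depends on $\ep$.

\section{Main results}

We write $\|\cdot\|$ for the Hilbert--Schmidt norm. The inequalities below are required for all $t,s\in[0,T]$, all $\omega$ and all values of the space variables.

\medskip\noindent
\Hs{} There are nonnegative measurable adapted processes $K_t(R)$, $R\geq0$, with $\int_0^TK_t(R)\,dt<\infty$ on $\Omega$, such that $K_t:=K_t(1)$ satisfies
\begin{equation}\label{K}
\sup_{t\leq T}\EE K_t^2<\infty,\qquad \EE\exp\Big(r\int_0^TK_t\,dt\Big)<\infty\quad\text{for all }r>0.
\end{equation}
There are also constants $\theta_1,\lambda_1\geq0$, $\theta_2,\theta_3,\theta_5,\theta_6\geq1$, $\theta_4\geq2$, $\gamma_1\in(0,1]$ and a finite random variable $\Gamma$ for which the following hold.

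(i) If $|x_1|,|x_2|\leq R$, then
\[
2\langle b(t,x_1,y)-b(t,x_2,y),x_1-x_2\rangle+\|\sigma(t,x_1)-\sigma(t,x_2)\|^2\leq K_t(R)(1+|y|^{\theta_1})|x_1-x_2|^2.
\]

(ii) In the fast variable and in time,
\begin{align*}
|b(t,x,y_1)-b(t,x,y_2)|&\leq C|y_1-y_2|\big(|y_1|^{\theta_2}+|y_2|^{\theta_2}+K_t+|x|^{\theta_3}\big),\\
|b(t,x,y)-b(s,x,y)|&\leq C|t-s|^{\gamma_1}\big(|y|^{\theta_2}+|x|^{\theta_3}+\Gamma\big).
\end{align*}

(iii) We have $2\langle x,b(t,x,y)\rangle\leq K_t(1+|x|^2)+\lambda_1|y|^{\theta_4}$ and
\[
|b(t,x,y)|\leq K_t+C(|x|^{\theta_5}+|y|^{\theta_6}),\qquad \|\sigma(t,x)\|^2\leq K_t+C|x|^2.
\]

\medskip\noindent
\Hf{} There are constants $\beta>0$, $\gamma_2\in(0,1]$ and $\alpha_1,\dots,\alpha_4\geq1$ with the following properties.

(i) The fast equation is dissipative:
\[
2\langle f(t,x,y_1)-f(t,x,y_2),y_1-y_2\rangle+\|g(t,x,y_1)-g(t,x,y_2)\|^2\leq-\beta|y_1-y_2|^2.
\]

(ii) Its coefficients satisfy
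\begin{gather*}
|f(t,x_1,y)-f(s,x_2,y)|\leq C(|t-s|^{\gamma_2}+|x_1-x_2|)(1+|x_1|^{\alpha_1}+|x_2|^{\alpha_1}+|y|^{\alpha_2}),\\
\|g(t,x_1,y_1)-g(s,x_2,y_2)\|\leq C(|t-s|^{\gamma_2}+|x_1-x_2|+|y_1-y_2|),\\
|f(t,x,y)|\leq C(1+|x|^{\alpha_3}+|y|^{\alpha_4}),\qquad \|g(t,x,y)\|\leq C(1+|x|+|y|).
\end{gather*}

\medskip\noindent
\Ak{} For the given $k\geq2$ there are $\beta_k>0$ and $\lambda_2\geq0$, with $\lambda_2>0$ if $\lambda_1>0$, such that
\[
2\langle y,f(t,x,y)\rangle+(k-1)\|g(t,x,y)\|^2\leq-\beta_k|y|^2-\lambda_2|y|^{\theta_4}+C(1+|x|^{4/\theta_4}).
\]

\begin{remark}\label{R:hyp}
These conditions follow from those of the same names in \cite{LRSX}. There the inner product in \Hs(i) is replaced by the product of the norms. It is also assumed there that $\sup_{t\leq T}\EE K_t^4$, $\EE\Gamma^2$ and, for large $R$, $\EE\int_0^TK_t(R)^4dt$ are finite, which we do not need. (Condition \Hs(iii) is stated in \cite{LRSX} for $t>0$; its validity at $t=0$ plays no role below.)
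\end{remark}

We first record that the system is well posed. This is \cite[Theorem 2.2]{LRSX} under the present hypotheses, and it is checked in the Appendix. Put $\ep_0=\lambda_2/\lambda_1$ if $\lambda_1>0$, and $\ep_0=1$ if $\lambda_1=0$.

\begin{theorem}\label{T:wp}
If \Hs, \Hf{} and \Ak{} hold for some $k\geq2$, then \eqref{sys} has a unique continuous adapted solution for every $\ep\in(0,\ep_0)$.
\end{theorem}

The averaging principle reads as follows.

\begin{theorem}\label{T:main}
Assume \Hs, \Hf{} and \Ak{} with
\[
k\geq\max\{\theta_1,2\theta_2,2\theta_6,4\alpha_2\},
\]
and with $k\geq\theta_4$ if $\lambda_1>0$. Then \eqref{frozen} has a unique invariant probability measure, \eqref{avg} has a unique solution, and
\[
\lim_{\ep\to0}\EE\Big(\sup_{t\in[0,T]}|X^\ep_t-\bar X_t|^p\Big)=0
\]
in each of the following cases:

{\rm(i)} $\lambda_1=0$ and $p>0$;

{\rm(ii)} $\lambda_1>0$ and $0<p<2k/\theta_4$.
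\end{theorem}

Theorem 2.3 of \cite{LRSX} has the same conclusion. It assumes $k=\tilde\theta_1:=\max\{4\theta_1,2\theta_2+2,2\theta_6,4\alpha_2\}$ in case (i), and $k>\max\{\tilde\theta_1,\theta_5\theta_4,2\alpha_1\theta_4\}$ in case (ii). By Remark \ref{R:hyp} and $\theta_5\geq1$, it is contained in Theorem \ref{T:main}.

\section{Proof of the Main Result}

The hypotheses of Theorem \ref{T:main} are in force throughout this section. Subsection 3.1 bounds the moments of $X^\ep$, which serves only to upgrade convergence in probability at the very end. Subsection 3.2 compares two fast motions with different parameters. This comparison yields the properties of the frozen and averaged equations in Subsections 3.3 and 3.4, and then the averaging itself in Subsection 3.5.

The \emph{drift} of an It\^o process means the coefficient of $dt$ in its differential. By \Ak{} and Young's inequality, there is $c>0$ such that
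\begin{equation}\label{lyap}
\frac k2|y|^{k-2}\Big(2\langle y,f(t,x,y)\rangle+(k-1)\|g(t,x,y)\|^2\Big)\leq-c|y|^k+C(1+|x|^2)^{k/\theta_4}.
\end{equation}
By It\^o's formula, the left side bounds the drift of $\ep|Y|^k$ along a solution $Y$ of the fast equation.

\subsection{An a-priori estimate of the slow component}

\begin{lemma}\label{L:mom}
For every $p$ as in Theorem \ref{T:main}, we have $\sup_{\ep<\ep_0}\EE\sup_{t\leq T}|X^\ep_t|^p<\infty$.
\end{lemma}

\begin{proof}
Let $q=k/\theta_4$ if $\lambda_1>0$, and $q=1+p$ if $\lambda_1=0$. Then $q\geq1$ and $p<2q$. Put $\Phi_t=1+|X^\ep_t|^2$. By It\^o's formula, \Hs(iii) and Young's inequality, the drift of $\Phi^q$ is at most
\begin{align*}
q\Phi_t^{q-1}\big(2\langle X^\ep_t,b\rangle+(2q-1)\|\sigma\|^2\big)
&\leq C(1+K_t)\Phi_t^q+q\lambda_1\Phi_t^{q-1}|Y^\ep_t|^{\theta_4}\\
&\leq C(1+K_t)\Phi_t^q+\lambda_1|Y^\ep_t|^k.
\end{align*}
The last term can be cancelled by means of \eqref{lyap}: the process
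\[
V_t=\Phi_t^q+\frac{\lambda_1}{c}\,\ep|Y^\ep_t|^k
\]
has drift at most $C_0(1+K_t)V_t$, with $C_0$ independent of $\ep$. Let $A_t=C_0\int_0^t(1+K_s)\,ds$. Then $e^{-A}V$ is a nonnegative local supermartingale, so $S=\sup_{t\leq T}e^{-A_t}V_t$ satisfies $\PP(S\geq\ell)\leq V_0/\ell\leq C/\ell$ for all $\ell>0$. Hence $\EE S^r$ is bounded in $\ep$ for each $r\in(0,1)$. Finally,
\[
\sup_{t\leq T}|X^\ep_t|^p\leq S^{p/(2q)}e^{A_T}.
\]
Since $p/(2q)<1$, H\"older's inequality and \eqref{K} give the claim.
\end{proof}

\subsection{Estimates of the fast equation with a given parameter}

Let $U_R=[0,T]\times\{x\in\RR^n:|x|\leq R\}$, with the bounded metric
\[
\rho\big((t,x),(t',x')\big)=|t-t'|^{\gamma_2}+|x-x'|.
\]
Given $\ep>0$, $a\geq0$ and a continuous adapted $U_R$-valued process $u$, consider
\begin{equation}\label{fast}
dY_s=\frac1\ep f(u_s,Y_s)\,ds+\frac1{\sqrt\ep}\,g(u_s,Y_s)\,dW^2_s,\qquad s\geq a.
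\end{equation}
It has a unique solution for each $\FF_a$-measurable initial value (see the Appendix). In this subsection $W^2$ may be a Brownian motion on any filtered probability space.

\begin{lemma}\label{L:fast}
Let $Y$ and $Z$ solve \eqref{fast} with $U_R$-valued parameter processes $u$ and $v$, respectively. Then for $s\geq a$,
\begin{gather}
\EE|Y_s|^k\leq\EE|Y_a|^k+C(1+R^2)^{k/\theta_4},\label{Ymom}\\
\EE|Y_s-Z_s|^2\leq e^{-\frac{\beta(s-a)}{2\ep}}\,\EE|Y_a-Z_a|^2+C_R\sup_{r\in[a,s]}\EE\big[\rho(u_r,v_r)^2(1+|Z_r|^{2\alpha_2})\big].\label{couple}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that an It\^o process $V\geq0$ has drift at most $(-\kappa V+F)/\ep$, with a constant $\kappa>0$ and a process $F\geq0$. It\^o's formula for $e^{\kappa s/\ep}V_s$, localization and Fatou's lemma give
\[
\EE V_s\leq e^{-\kappa(s-a)/\ep}\,\EE V_a+\kappa^{-1}\sup_{r\in[a,s]}\EE F_r.
\]
With $V=|Y|^k$, this and \eqref{lyap} prove \eqref{Ymom}. With $V=|Y-Z|^2$, it reduces \eqref{couple} to the following inequality for points $u,v\in U_R$ and $y,z\in\RR^m$:
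\begin{multline}\label{point}
2\langle f(u,y)-f(v,z),y-z\rangle+\|g(u,y)-g(v,z)\|^2\\
\leq-\frac\beta2|y-z|^2+C_R\,\rho(u,v)^2(1+|z|^{2\alpha_2}).
\end{multline}
To prove it, add and subtract $f(u,z)$ and $g(u,z)$. By \Hf, the left side is at most
\[
-\beta|y-z|^2+C_R\,\rho(u,v)(1+|z|^{\alpha_2})|y-z|+C\rho(u,v)^2,
\]
and Young's inequality yields \eqref{point}.
\end{proof}

\subsection{The frozen equation}

Equation \eqref{frozen} is \eqref{fast} with $\ep=1$, $a=0$ and a constant parameter $u=(t,x)$. Let $P^u_s$ be its transition semigroup and put $\nu^u_s=P^u_s(0,\cdot)$. Let $\mathscr P_2$ be the set of laws on $\RR^m$ with finite second moment. It is complete for the Wasserstein distance $\WW(\nu,\nu')=\inf(\EE|Y-Z|^2)^{1/2}$, the infimum being over all couplings $Y\sim\nu$, $Z\sim\nu'$ \cite[Theorem 6.18]{V}.

\begin{lemma}\label{L:frozen}
The semigroup $P^u$ has a unique invariant probability measure $\mu^u$. With the convention $\nu^u_\infty=\mu^u$, we have for $u,v\in U_R$ and $s\in[0,\infty]$
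\begin{gather}
\int|z|^k\,\nu^u_s(dz)\leq C(1+R^2)^{k/\theta_4},\label{mumom}\\
\WW(\nu^u_s,\mu^u)\leq C_Re^{-\beta s/4},\qquad \WW(\nu^u_s,\nu^v_s)\leq C_R\,\rho(u,v).\label{W}
\end{gather}
\end{lemma}

\begin{proof}
For finite $s$, Lemma \ref{L:fast} with zero initial values gives \eqref{mumom} and the second bound in \eqref{W}. With equal parameters, \eqref{couple} gives
\[
\WW(\nu P^u_s,\nu'P^u_s)\leq e^{-\beta s/4}\,\WW(\nu,\nu'),\qquad \nu,\nu'\in\mathscr P_2.
\]
As $\nu^u_s\in\mathscr P_2$, the maps $\nu\mapsto\nu P^u_s$, $s>0$, are commuting strict contractions of $\mathscr P_2$ into itself. They therefore have a common fixed point $\mu^u$, and $P^u_s(y,\cdot)\to\mu^u$ in $\WW$ for every $y$. By dominated convergence, $\nu P^u_s\to\mu^u$ weakly for every probability measure $\nu$, so no other one is invariant. Letting $s\to\infty$ extends the two bounds already proved to $s=\infty$. The first bound in \eqref{W} now follows from the contraction estimate and \eqref{mumom}.
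\end{proof}

\subsection{The averaged equation}

Let $(t,x)\in U_R$, and let $\nu,\nu'$ be laws whose $k$-th moments obey the bound in \eqref{mumom}. Integrate the first inequality of \Hs(ii) against a coupling of $\nu$ and $\nu'$. Since $k\geq2\theta_2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{bW}
\Big|\int b(t,x,z)\,(\nu-\nu')(dz)\Big|\leq C_R(1+K_t)\,\WW(\nu,\nu').
\end{equation}

\begin{lemma}\label{L:avg}
The drift $\bar b$ is adapted, is continuous in $(t,x)$ for every $\omega$, and satisfies $|\bar b(t,x)|\leq K_t+C_R$ on $U_R$. For $|x_1|,|x_2|\leq R$,
\begin{equation}\label{mono}
2\langle\bar b(t,x_1)-\bar b(t,x_2),x_1-x_2\rangle+\|\sigma(t,x_1)-\sigma(t,x_2)\|^2\leq\bar K_t(R)|x_1-x_2|^2,
\end{equation}
where $\bar K_t(R)=C_R(1+K_t+K_t(R))$. Equation \eqref{avg} has a unique solution.
\end{lemma}

\begin{proof}
The bound on $|\bar b|$ follows from \Hs(iii) and \eqref{mumom}, and adaptedness from Fubini's theorem. Fix $\omega$. The second inequality of \Hs(ii) shows that $b$ is jointly continuous. Together with \Hs(iii) at time $T$, it also shows that $|b|^2\leq C_R(\omega)(1+|y|^k)$ on $U_R\times\RR^m$. Let $u_j\to u$ in $U_R$. By \eqref{W}, the law of $b(u_j,\cdot)$ under $\mu^{u_j}$ converges weakly to that of $b(u,\cdot)$ under $\mu^u$. These laws have bounded second moments by \eqref{mumom}, so their means converge. Thus $\bar b$ is continuous.

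Next, write
\[
\bar b(t,x_1)-\bar b(t,x_2)=\int\big[b(t,x_1,\cdot)-b(t,x_2,\cdot)\big]\,d\mu^{t,x_1}+\int b(t,x_2,\cdot)\,d(\mu^{t,x_1}-\mu^{t,x_2}).
\]
For the first term and the $\sigma$-term, integrate \Hs(i) against $\mu^{t,x_1}$ and use $k\geq\theta_1$. The second term has norm at most $C_R(1+K_t)|x_1-x_2|$ by \eqref{bW} and \eqref{W}. This proves \eqref{mono}.

If $\lambda_1>0$, then $k\geq\theta_4$, and \eqref{mumom} with $R=|x|$ gives $\int|z|^{\theta_4}\mu^{t,x}(dz)\leq C(1+|x|^2)$. So for any $\lambda_1\geq0$, \Hs(iii) implies
\[
2\langle x,\bar b(t,x)\rangle+\|\sigma(t,x)\|^2\leq C(1+K_t)(1+|x|^2).
\]
Theorem \ref{T:Krylov} now applies to \eqref{avg}.
\end{proof}

\subsection{The proof of the main result}

Fix $\eta\in(0,1)$ and $R>|x_0|+1$. Suppressing $\ep$ from the notation, put $\delta=\sqrt\ep$, $\Delta=X^\ep-\bar X$ and
\[
\tau=T\wedge\inf\{t:|\Delta_t|\geq\eta\ \text{ or }\ |\bar X_t|\geq R-1\},\qquad \xi_t=X^\ep_{t\wedge\tau},\qquad u_t=(t,\xi_t).
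\]
Then $u$ takes values in $U_R$. Let $Y$ solve \eqref{fast} on $[0,T]$ with this parameter and $Y_0=y_0$. By pathwise uniqueness, $Y=Y^\ep$ on $[0,\tau]$. Define
\[
H(t,x,y)=b(t,x,y)-\bar b(t,x),\qquad h_s=H(u_s,Y_s).
\]
Since $k\geq2\theta_6$, on $U_R\times\RR^m$ we have
\begin{equation}\label{growth}
|b|^2+|H|^2+\|\sigma\|^2\leq C_R(1+K_t^2+|y|^k).
\end{equation}
Hence \eqref{K}, \eqref{Ymom} and the equation for $X^\ep$ give, for $r,s\leq T$,
\begin{equation}\label{basic}
\EE|h_s|^2\leq C_R,\qquad \EE|\xi_s-\xi_r|^2\leq C_R|s-r|.
\end{equation}
All the averaging takes place in the next lemma.

\begin{lemma}\label{L:key}
For each fixed $s\in(0,T]$, we have $\EE[h_s\,|\,\FF_{s-\delta}]\to0$ in $L^1(\Omega)$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Take $\ep$ so small that $a=s-\delta>0$, and note that $\delta/\ep=1/\delta$. Let $Z$ solve \eqref{fast} on $[a,s]$ with $Z_a=0$ and the parameter held at $u_a$. We show that $H(u_a,Z_s)$ is close to $h_s$ and has a small conditional mean.

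Since $\rho$ is bounded, \eqref{basic} gives $\EE\rho(u_r,u_a)^4\leq C_R(\delta^{2\gamma_2}+\delta)$ for $r\in[a,s]$. By Lemma \ref{L:fast}, the Cauchy--Schwarz inequality and $k\geq4\alpha_2$,
\[
\EE|Y_s-Z_s|^2\leq C_Re^{-\beta/(2\delta)}+C_R(\delta^{2\gamma_2}+\delta)^{1/2}\longrightarrow0.
\]
Thus the Euclidean distance $D$ between $(u_s,Y_s)$ and $(u_a,Z_s)$ tends to $0$ in probability. Let $w_N$ be the modulus of continuity of $H$ on $U_R\times\{|y|\leq N\}$. It does not depend on $\ep$, and $w_N(0+)=0$ for every $\omega$, because $b$ and $\bar b$ are continuous. For $\kappa,r>0$, \eqref{Ymom} yields
\[
\PP\big(|h_s-H(u_a,Z_s)|>\kappa\big)\leq C_RN^{-k}+\PP(D>r)+\PP(w_N(r)>\kappa).
\]
Let $\ep\to0$, then $r\to0$, then $N\to\infty$. We find that $h_s-H(u_a,Z_s)\to0$ in probability. This difference is bounded in $L^2$ by \eqref{growth}, \eqref{K} and \eqref{Ymom}, so it tends to $0$ in $L^1$.

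The process $r\mapsto Z_{a+\ep r}$ solves the frozen equation with the $\FF_a$-measurable parameter $u_a$. It is driven by the Brownian motion $\ep^{-1/2}(W^2_{a+\ep r}-W^2_a)$, which is independent of $\FF_a$. Hence the conditional law of $Z_s$ given $\FF_a$ is $\nu^{u_a}_{1/\delta}$. (For a parameter with finitely many values this follows from strong existence and uniqueness. The general case follows by approximation, using \eqref{couple} and \eqref{W}.) The random function $b(a,\cdot,\cdot)$ is $\FF_a$-measurable as well. Therefore, by \eqref{bW} and \eqref{W},
\[
\big|\EE[H(u_a,Z_s)\,|\,\FF_a]\big|=\Big|\int b(u_a,z)\,\big(\nu^{u_a}_{1/\delta}-\mu^{u_a}\big)(dz)\Big|\leq C_R(1+K_a)e^{-\beta/(4\delta)}.
\]
By \eqref{K}, the right side tends to $0$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
In view of Lemmas \ref{L:frozen} and \ref{L:avg}, only the convergence remains to be proved. Put
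\[
\Lambda_t=\int_0^t\bar K_s(R)\,ds,\qquad \zeta_s=\mathbf 1_{\{s<\tau\}}e^{-\Lambda_s}\Delta_s,
\]
with $\zeta_s=0$ for $s<0$. Then $\zeta$ is adapted and $|\zeta|\leq1$. Before $\tau$, the drift of $\Delta$ is $h_s+\bar b(s,X^\ep_s)-\bar b(s,\bar X_s)$. Apply It\^o's formula to $e^{-\Lambda}|\Delta|^2$ on $[0,\tau]$. The stochastic integral is a martingale by \eqref{growth} and \eqref{K}, so \eqref{mono} gives
\begin{equation}\label{energy}
\begin{split}
\tfrac12\,\EE\big[e^{-\Lambda_\tau}|\Delta_\tau|^2\big]&\leq\int_0^T\EE\langle\zeta_s,h_s\rangle\,ds\\
&=\int_0^T\EE\langle\zeta_{s-\delta},h_s\rangle\,ds+\int_0^T\EE\langle\zeta_s-\zeta_{s-\delta},h_s\rangle\,ds.
\end{split}
\end{equation}
In the last line, the first integrand is bounded by \eqref{basic}. It tends to $0$ for each $s>0$ by Lemma \ref{L:key}, since $\zeta_{s-\delta}$ is $\FF_{s-\delta}$-measurable. So the first integral tends to $0$.

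For the second integral, let $w$ be the sum of the moduli of continuity of $\bar X$ and $\Lambda$ on $[0,T]$, truncated at $2$. This random function does not depend on $\ep$. Unless $s\in[0,\delta)\cup[\tau,\tau+\delta)$, we have $|\zeta_s-\zeta_{s-\delta}|\leq|\xi_s-\xi_{s-\delta}|+w(\delta)$. By \eqref{basic} and bounded convergence,
\[
\EE\int_0^T|\zeta_s-\zeta_{s-\delta}|^2\,ds\leq C_R\,\delta+2T\,\EE\big[w(\delta)^2\big]\longrightarrow0.
\]
The second integral therefore tends to $0$ too, by the Cauchy--Schwarz inequality and \eqref{basic}.

Now $\Lambda_\tau\leq\Lambda_T$, and $\Lambda_T$ is finite and does not depend on $\ep$. So \eqref{energy} shows that $\Delta_\tau\to0$ in probability. If $\sup_{t\leq T}|\Delta_t|\geq\eta$ and $\sup_{t\leq T}|\bar X_t|<R-1$, then $|\Delta_\tau|=\eta$. Consequently,
\[
\limsup_{\ep\to0}\PP\Big(\sup_{t\leq T}|X^\ep_t-\bar X_t|\geq\eta\Big)\leq\PP\Big(\sup_{t\leq T}|\bar X_t|\geq R-1\Big).
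\]
Letting $R\to\infty$, we conclude that $\sup_{t\leq T}|X^\ep_t-\bar X_t|\to0$ in probability.

Finally, given $p$ as in (i) or (ii), choose $p'>p$ in the same range. By Lemma \ref{L:mom}, $\EE\sup_{t\leq T}|X^\ep_t|^{p'}$ is bounded in $\ep$. Fatou's lemma, along an almost surely convergent subsequence, gives $\EE\sup_{t\leq T}|\bar X_t|^{p'}<\infty$. Hence the variables $\sup_{t\leq T}|X^\ep_t-\bar X_t|^p$ are uniformly integrable, and their expectations tend to $0$.
\end{proof}

\section{An example}

To illustrate the one-sided condition \Hs(i), we add a non-Lipschitz term to \cite[Example 4.3]{LRSX}.

\begin{example}
Let all dimensions equal $1$, let $x^{1/3}$ be the real cube root, and take
\[
b(t,x,y)=-|\sin W^1_t|\,x^3-x^{1/3}y^2+y,\qquad \sigma=x,\qquad f=x-8y,\qquad g=y.
\]
For $y\neq0$ the drift $b$ is not Lipschitz near $x=0$, so the theorem of \cite{LRSX} does not apply. It is, however, nonincreasing in $x$. Young's inequality shows that \Hs{} holds with
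\[
K_t(R)=1,\qquad \lambda_1=1,\qquad \gamma_1=\tfrac14,\qquad (\theta_1,\dots,\theta_6)=(0,2,6,2,3,3),
\]
and with $\Gamma$ the square of the $\frac14$-H\"older seminorm of $W^1$ on $[0,T]$. Condition \Hf{} holds with $\beta=15$ and $\alpha_i=1$. Since $2yf+(k-1)g^2=2xy-(17-k)y^2$, condition \Ak{} holds for $2\leq k<17$. Theorem \ref{T:main} thus gives convergence for every $0<p<17$. The first two moments of $\mu^{t,x}$ are $x/8$ and $x^2/60$, so
\[
\bar b(t,x)=-|\sin W^1_t|\,x^3-\frac{x^{7/3}}{60}+\frac x8.
\]
\end{example}

\section{Appendix}

All existence and uniqueness statements above rest on the following theorem of Krylov; see \cite[Theorem 3.1.1]{LR}.

\begin{theorem}\label{T:Krylov}
Let $W$ be a Brownian motion for a filtration satisfying the usual conditions. Let $B(t,z)$ and $\Sigma(t,z)$ be progressively measurable, and continuous in $z\in\RR^d$. Suppose there are nonnegative adapted processes $L_t(R)$, locally integrable in $t$ for every $\omega$, such that for $|z|,|z'|\leq R$ we have $|B(t,z)|+\|\Sigma(t,z)\|^2\leq L_t(R)$ and
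\begin{equation}\label{Kr1}
2\langle B(t,z)-B(t,z'),z-z'\rangle+\|\Sigma(t,z)-\Sigma(t,z')\|^2\leq L_t(R)|z-z'|^2,
\end{equation}
while for all $z$,
\begin{equation}\label{Kr2}
2\langle B(t,z),z\rangle+\|\Sigma(t,z)\|^2\leq L_t(1)(1+|z|^2).
\end{equation}
Then $dZ_t=B(t,Z_t)\,dt+\Sigma(t,Z_t)\,dW_t$ has a unique continuous adapted solution for every $\FF_0$-measurable initial value.
\end{theorem}

For equation \eqref{fast}, shift time by $a$. As the parameter is bounded, the three conditions follow from \Hf(ii), \Hf(i) and \Ak, respectively.

\begin{proof}[Proof of Theorem \ref{T:wp}]
Take $z=(x,y)$, $B=(b,f/\ep)$ and $\Sigma=\operatorname{diag}(\sigma,g/\sqrt\ep)$. The local bound follows from \Hs(iii) and \Hf(ii). In \eqref{Kr1}, the slow coordinates contribute at most $C_R(1+K_t+K_t(R))|z-z'|^2$, by \Hs(i) and (ii). The fast coordinates contribute at most $C_R\,\ep^{-1}|z-z'|^2$, by \eqref{point}, which uses only \Hf. By \Hs(iii), \Ak{} and $4/\theta_4\leq2$, the left side of \eqref{Kr2} is at most
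\[
C(1+K_t+\ep^{-1})(1+|x|^2)+(\lambda_1-\lambda_2/\ep)|y|^{\theta_4}.
\]
The last term is nonpositive for $\ep<\ep_0$, so Theorem \ref{T:Krylov} applies.
\end{proof}

\end{document}
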